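\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\LL}{\mathrm{L}}\newcommand{\UU}{\mathrm{U}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\SU}{\mathrm{SU}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}\newcommand{\FF}{\mathbb{F}}
\newtheorem{theorem}{Theorem}\newtheorem{corol}{Corollary}
\newtheorem{thm}{Theorem}[section]\newtheorem{prop}[thm]{Proposition}\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}\newtheorem{remk}{Remark}\newtheorem{problem}{Problem}
\renewcommand{\thetable}{\Alph{table}}

\begin{document}
\title{A conjugacy criterion for the solvable radical}
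\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ be an element of a finite group $G$ and let $p$ be a prime. Assume that $p$ is odd or that $x$ has odd order. We prove that $x$ lies in the solvable radical of $G$ if and only if, for elements $y$ of prime power order coprime to $p$, the solvability of $\la x,y\ra$ depends only on the conjugacy class of $y$. Tong-Viet proved this when $x$ has order $p\ge5$ and conjectured it for $p$-elements with $p$ odd. The parity assumption cannot be dropped, and a second prime cannot be omitted.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

By a theorem of Thompson \cite{Th}, the solvability of a finite group $G$ is detected by its two-generated subgroups. Tong-Viet \cite[Theorem 1]{TV} showed that $G$ is already solvable if, for all $x$ and $y$ of coprime prime power orders, the solvability of $\la x,y\ra$ is unchanged when $y$ is replaced by a conjugate. In this paper we show that such a condition on one element $x$, of arbitrary order, forces $x$ into the solvable radical $R(G)$. For a prime $p$, consider the following property of a pair $(G,x)$.

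\begin{itemize}
\item[$(*_p)$] If $r\ne p$ is a prime, $y\in G$ is an $r$-element and $\la x,y\ra$ is solvable, then $\la x,y^g\ra$ is solvable for all $g\in G$.
\end{itemize}

\begin{theorem}\label{main}
Let $G$ be a finite group, let $x\in G$ and let $p$ be a prime. Assume that $p$ is odd or that $x$ has odd order. Then $x\in R(G)$ if and only if $(G,x)$ satisfies $(*_p)$.
\end{theorem}

The closest earlier descriptions of $R(G)$ are the following.

\smallskip
(i) Guralnick, Kunyavskii, Plotkin and Shalev \cite{GKPS} prove that $x\in R(G)$ if $\la x,y\ra$ is solvable for all $y\in G$.

\smallskip
(ii) For $x$ of prime order at least $5$, Guest \cite{G1} and Gordeev, Grunewald, Kunyavskii and Plotkin \cite{GGKP} prove that it suffices to test the conjugates $y$ of $x$.

\smallskip
(iii) Guest and Levy \cite{GL} prove that it suffices to test all $y$ of odd prime power order. If $x$ has odd order, it also suffices to test all $2$-elements.

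\smallskip
(iv) Tong-Viet \cite[Theorem 5.1]{TV} proves Theorem \ref{main} when $x$ has order exactly $p$ and $p\ge5$.

\smallskip
In contrast with (i)--(iii), property $(*_p)$ does not prescribe any $y$ for which $\la x,y\ra$ is solvable. Nor does it obviously pass from $x$ to its powers.

\begin{remk}\label{sharp}
Theorem \ref{main} is sharp in two ways.

(i) It fails for $p=2$ and $x$ of even order. As noted in \cite{TV}, a transposition in $S_5$ satisfies $(*_2)$.

(ii) Two primes cannot be omitted, even if they and $|x|$ are odd. An element of order $7$ in $\LL_2(7)$ generates the whole group with every nontrivial $2$-element, so it passes the test for all $r\notin\{3,7\}$.
\end{remk}

The remarks after the proof of \cite[Theorem 5.1]{TV} leave open the case of order $3$, and conjecture the following statement.

\begin{corol}\label{c1}
Let $p$ be an odd prime and let $x$ be a $p$-element of a finite group $G$. Then $x\in R(G)$ if and only if $(G,x)$ satisfies $(*_p)$.
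\end{corol}

The same remarks ask whether $R(G)$ is characterized by $(*_2)$. By Theorem \ref{main} the answer is yes for elements of odd order. For arbitrary elements we obtain the following.

\begin{corol}\label{c2}
An element $x$ of a finite group $G$ lies in $R(G)$ if and only if the set of elements $y$ of prime power order with $\la x,y\ra$ solvable is closed under conjugation.
\end{corol}

We also obtain a version of \cite[Theorem 1]{TV} for one prime at a time. Here $p=2$ is allowed.

\begin{corol}\label{c3}
Let $G$ be a finite group and let $p$ be any prime. Then $p$ does not divide $|G:R(G)|$ if and only if $(G,x)$ satisfies $(*_p)$ for every $p$-element $x\in G$. In particular, $G$ is solvable if and only if all its $2$-elements satisfy $(*_2)$.
\end{corol}

The proof uses the classification of finite simple groups and the results in (ii) and (iii). Our reduction extends that of \cite[Proposition 5.2]{TV}, and the use of parabolic subgroups goes back to \cite{GS,G1}. For regular semisimple elements we combine a theorem of Gow \cite{Gow} with the classical obstruction to solvability given by three elements of coprime orders with product $1$ (see \cite{Th}). No new computer calculations are needed.

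Section \ref{s2} contains preliminary results and Section \ref{s3} the reduction to almost simple groups. Alternating and sporadic groups are treated in Section \ref{s4}, and groups of Lie type in Section \ref{s5}. The main results are deduced in Section \ref{s6}.

\section{Nonsolvable subgroups of almost simple groups}\label{s2}

We write $\LL_n^+=\LL_n$ and $\LL_n^-=\UU_n$. Maximal subgroups, centralizers and power maps of sporadic and small groups are taken from \cite{At,Wi}, and from \cite{DLPP} for the Monster. For conjugacy classes and centralizers of automorphisms of groups of Lie type we use \cite[Chapter 4]{GLS}.

Let $S$ be a nonabelian simple group. Call $u\in\Aut(S)$ \emph{special} if it has order $3$ and is one of the following:
\begin{itemize}
\item a long root element of a group of Lie type over $\FF_3$, not of type $A_1$ or ${}^2G_2$;
\item a short root element of $G_2(3)$;
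\item a pseudoreflection in $\mathrm{PGU}_n(2)$, where $S=\UU_n(2)$ and $n\ge4$.
\end{itemize}

\begin{thm}\label{quoted}
Let $u\in\Aut(S)$ have odd prime order.
\begin{enumerate}
\item[(a)] \cite[Theorem A*]{G1} If $u$ is not special, then $\la u,u^g\ra$ is nonsolvable for some $g\in S$.
\item[(b)] \cite[Theorem 1.3]{G2} If $|u|\ge5$, then $\la u,y\ra$ is nonsolvable for some involution $y\in S$.
\item[(c)] \cite[Theorem 2]{GL} The group $\la u,y\ra$ is nonsolvable for some $2$-element $y\in S$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 2]{Gow}}]\label{gow}
If $a$ and $b$ are regular semisimple elements of a simple group $S$ of Lie type, then $a^Sb^S$ contains every nontrivial semisimple element of $S$.
\end{thm}

By Herzog \cite{He} and the classification, the simple groups with exactly three prime divisors are
\begin{equation}\label{K3}
A_5,\ A_6,\ \LL_2(7),\ \LL_2(8),\ \LL_2(17),\ \LL_3(3),\ \UU_3(3),\ \UU_4(2).
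\end{equation}
By Dickson's theorem, a solvable subgroup of $\PGL_2(q)$ fixes a point of the projective line over $\overline{\FF}_q$, or is dihedral, $A_4$ or $S_4$.

\begin{lem}\label{L2}
Let $L=\LL_2(q)$ with $q\ge4$, and let $t\in\Aut(L)$ be an involution. In each of the following cases $\la t^g,y\ra$ is nonsolvable for some $g\in L$.
\begin{enumerate}
\item[(i)] $q$ is odd, $t\in\PGL_2(q)$, and $y\in\PGL_2(q)$ has order $4$.
\item[(ii)] $t\notin\PGL_2(q)$ and $y$ is a suitable element of order $4$ in $L\la t\ra$. If $q$ is even, every such element is suitable.
\item[(iii)] $t\in L$ and $y\in L$ has odd prime order; or $t\in\PGL_2(q)$, $3\mid q$ and $y\in L$ has order $3$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $j=\mathrm{tr}^2/\det$ on $\PGL_2(q)$. For $q$ odd, the $L$-class of an involution of $\PGL_2(q)$ is determined by its determinant $\delta$ modulo squares.

(i) If $\la t,y\ra$ fixes a point, then $ty$ has eigenvalue ratio of order $4$, so $j(ty)=2$. In the other solvable cases $ty$ has order $2$, $3$ or $4$, so $j(ty)\in\{0,1,2\}$. Take $y=\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$ and $t=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$. For each $\gamma\in\FF_q$ we can solve $c-b=\gamma$ and $-a^2-bc=\delta$, and then $j(ty)=\gamma^2/2\delta$. Each square class of $\FF_q^\times$ has an element outside $\{1,2\}$, so (i) follows.

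(ii) We may assume that $q=q_0^2$ and that $t$ is the standard field automorphism.

Let $q$ be even. Elements of order $4$ exist in $L\la t\ra$; let $y$ be one. Then $y^2\in L$ fixes a unique point. Choose $g$ so that $t^g$ moves this point, and put $H=\la t^g,y\ra$. Since $H$ contains $y$ and an involution outside $L$, we have $4\mid|H\cap L|$. If $H$ were solvable, $H\cap L$ would fix a unique point. Then $H$ would fix it too, a contradiction.

If $q=9$, then $L\la t\ra\cong S_6$, and $(1\,2)$ and $(2\,3\,4\,5)$ generate $S_5$.

Let $q\ge25$ be odd. Choose $\theta\ne0$ with $\theta^t=-\theta$, and $c\in\FF_{q_0}^\times$ with $c^2\ne8\theta^2$. Let $y\in L$ have order $4$ and fixed points $\theta,\theta+c$. Then $y^t$ fixes $-\theta,-\theta+c$, so $\la y,y^t\ra$ fixes no point and is not dihedral. The two pairs have cross ratio $4\theta^2/(4\theta^2-c^2)\ne-1$. Hence the squares of $y$ and $y^t$ do not commute, and $\la y,y^t\ra\not\cong S_4$.

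(iii) The group $L$ has one class of involutions. So Theorem \ref{quoted}(b),(c) applies if $|y|\ge5$ or $q$ is even. Let $|y|=3$. In characteristic $\ell\ge5$, the standard generators of $\mathrm{PSL}_2(\mathbb Z)$, of orders $2$ and $3$, generate $\LL_2(\ell)$. In characteristic $3$ take $y=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $t=\left(\begin{smallmatrix}0&-\delta/c\\c&0\end{smallmatrix}\right)$ with $j(ty)=c^2/\delta\notin\FF_3$. Then $\la t,y\ra$ fixes no point, is not dihedral, and is not $A_4$ or $S_4$.
\end{proof}

Call an involution $t\in\Aut(S)$ \emph{good} if $\la t,y\ra$ is nonsolvable for some $2$-element $y\in S\la t\ra$. If $t$ normalizes $K\le S$ and induces a good involution on a simple group $K/R(K)$, then $t$ is good. By Lemma \ref{L2}, every involution of $\Aut(\LL_2(q))$ is good, except for the inner ones when $\LL_2(q)$ has abelian Sylow $2$-subgroups.

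\begin{lem}\label{good}
Every involution of $\Aut(S)$ is good if $S$ is one of the following.
\begin{enumerate}
\item[(i)] $\LL_3(q)$, or $\UU_3(q)$ with $q$ odd.
\item[(ii)] $\PSp_4(3)=\Omega_5(3)$, $\LL_4^\pm(3)=\POm_6^\pm(3)$, $\Omega_7(3)$ or $\POm_8^+(3)$.
\item[(iii)] $\Sp_4(2^f)$ with $f\ge2$, $G_2(3^f)$, ${}^3D_4(2)$, ${}^3D_4(3)$ or $\UU_5(2)$.
\item[(iv)] $M_{12}$ or ${}^2F_4(2)'$.
\end{enumerate}
The inner involutions of $J_2$ and $J_3$ are also good.
\end{lem}

\begin{proof}
We may replace $t$ by any $\Aut(S)$-conjugate.

(i) Let $K$ be the natural subgroup $\SL_2^\epsilon(q)$. If $q\ge5$ is odd, we may assume that $t$ normalizes $K$ and acts nontrivially on it. As $N_S(K)$ induces $\PGL_2(q)$ on $K$, Lemma \ref{L2}(i),(ii) applies. If $q$ is even, a field involution induces one on $K$. The other involutions act nontrivially on the subgroup $\LL_3(2)\cong\LL_2(7)$.

The subgroup $\PGL_2(7)$ of $\Aut(\UU_3(3))$ meets both classes of involutions. Finally, let $y\in\LL_3(3)$ have order $8$. Its maximal overgroups in $S$ are the stabilizers of one point and of one line, and some involution of $S$ lies in neither. Its only maximal overgroup in $\Aut(S)$ other than $S$ is the centralizer of $y^4$, and some outer involution lies outside it.

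(ii) After applying triality if necessary, $t$ is induced by a similarity $\hat t$ of the orthogonal space $V$, with multiplier $\mu=\pm1$ and $\hat t^{\,2}=\pm1$. There are three types.

\emph{Type I: $\mu=1$ and $\hat t^{\,2}=1$.} Choose a nondegenerate invariant $5$-space on which $\hat t$ is not scalar. One eigenspace in it has dimension at least $3$, so it contains vectors of both nonzero norms. The complement of a suitable one is a $4$-space of minus type on which $\hat t$ is not scalar. So $t$ acts nontrivially on $\Omega_4^-(3)\cong\LL_2(9)$.

\emph{Type II: $\mu=-1$ and $\hat t^{\,2}=-1$.} Here $\hat t$ makes $V$ an orthogonal $\FF_9$-space of dimension $3$ or $4$. An elliptic plane in it is a $4$-space of minus type over $\FF_3$, and we conclude as before.

\emph{Type III: $\hat t^{\,2}=-\mu$.} Here $V$ is a Hermitian $\FF_9$-space, or the sum of two totally singular eigenspaces. There is a nondegenerate invariant $6$-space $W$. On $\POm(W)\cong\LL_4^\pm(3)$, $t$ acts as $\diag(-1,1,1,1)$. So it acts nontrivially on a subgroup $\LL_3^\pm(3)$, and (i) applies.

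(iii) A field involution induces one on a root subgroup $\SL_2(q)$. The other involutions for $\Sp_4(2^f)$ act nontrivially on $\Sp_4(2)'\cong\LL_2(9)$. The involutions of $G_2(3^f)$, ${}^3D_4(2)$ and ${}^3D_4(3)$ are conjugate into $G_2(2)=\Aut(\UU_3(3))$. A graph-field involution of $G_2(3^f)$ induces an outer involution on $G_2(3)$. These form one class, which meets $\PGL_2(13)\setminus\LL_2(13)$. Each involution of $\Aut(\UU_5(2))$ acts nontrivially on a subgroup $\UU_4(2)\cong\PSp_4(3)$.

(iv) Both classes of involutions of $M_{12}$, and both classes of ${}^2F_4(2)'$, meet a subgroup $\Aut(A_6)$. The outer involutions of $M_{12}.2$ form one class, which meets $\PGL_2(11)$. The group ${}^2F_4(2)$ has no outer involutions.

For $J_2$ and $J_3$ use the subgroups $3.\PGL_2(9)$ and $\LL_2(17)$, which meet all classes of involutions.
\end{proof}

\section{Reduction to almost simple groups}\label{s3}

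If $x\in R(G)$, then $\la x,y\ra$ is solvable for all $y$, so $(*_p)$ holds. For the converse, fix $p$. Throughout Sections \ref{s3}--\ref{s5}, $(G,x)$ is a counterexample to Theorem \ref{main} with $|G|$ minimal.

\begin{prop}\label{red}
We have $x\in R(H)$ for every proper subgroup $H$ containing $x$. Moreover, $G=S\la x\ra$ is almost simple with socle $S$.
\end{prop}

\begin{proof}
Property $(*_p)$ passes to subgroups containing $x$ and to quotients by solvable normal subgroups. This gives the first claim and $R(G)=1$.

Choose a minimal normal subgroup $N$ not centralized by $x$. Then $x\notin R(N\la x\ra)$, so $G=N\la x\ra$. Hence $C_G(N)$ is cyclic and therefore trivial. Write $N=S\times S^x\times\dots\times S^{x^{k-1}}$ with $S$ simple, and suppose that $k\ge2$. Let $\rho$ be the automorphism of $S$ induced by $x^k$.

We claim that $(S\la\rho\ra,\rho)$ satisfies $(*_p)$. Let $y\in S\la\rho\ra$ be an $r$-element, $r\ne p$, with $\la\rho,y\ra$ solvable. Put $K=\la\rho,y\ra\cap S$ and write $y=s\rho^i$ with $s\in K$. The group $(K\times K^x\times\dots\times K^{x^{k-1}})\la x\ra$ is solvable. It contains the $r$-part $\tilde y$ of $sx^{ki}$, which induces $y$ on $S$. Hence $\la x^k,\tilde y^g\ra$ is solvable for all $g\in S$, and so is its image $\la\rho,y^g\ra$. This proves the claim. By minimality $\rho=1$, so $x^k=1$.

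There are $a,g\in S$, with $a$ of prime order $r\ne p$, such that $\la a,a^g\ra$ is nonsolvable. Indeed, Theorem \ref{quoted}(a) gives this if $|S|$ has a prime divisor $r\ge5$ other than $p$. Otherwise $p\ge5$ and $S$ is listed in \eqref{K3}, and each of those groups has a nonspecial element of order $3$.

Put $y=aa^x$. Then $\la x,y\ra$ is solvable, and $y'=a(a^g)^x$ is conjugate to $y$. But $y'$ and $xy'x^{-1}$ project onto $a$ and $a^g$ in $S$. So $\la x,y'\ra$ is nonsolvable, a contradiction.
\end{proof}

Let $Y$ be the set of elements $y\in G$ of prime power order coprime to $p$ with $\la x,y\ra$ solvable. It is a normal subset of $G$. By Proposition \ref{red}, it contains every element of such order that lies in a proper overgroup of $x$. Note that $\la x^i,y\ra$ is solvable for all $i$ and all $y\in Y$.

From now on, $t$ denotes the involution of $\la x\ra$ when $|x|$ is even, and $u$ denotes an element of odd prime order in $\la x\ra$ when there is one. We cite the parts of the next lemma by their letters.

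\begin{lem}
\begin{enumerate}
\item[(A)] If $x$ normalizes $K<S$, then $x$ acts trivially on $K/R(K)$. In particular, $x$ centralizes every component of $K$.
\item[(B)] Either $|u|=p$ or $u$ is special.
\item[(C)] Let $p$ be odd and suppose that $x$ is not a $2$-element. Then some $2$-element of $S$ lies outside $Y$, so $x$ normalizes no proper subgroup of odd index in $S$. If $|u|\ge5$, then some involution of $S$ lies outside $Y$.
\item[(D)] If $p$ is odd and $x$ is a $2$-element, then $Y$ contains all $2$-elements of $G$, and $t$ is not good.
\item[(E)] Let $x$ be an $r$-element and let $P$ be a Sylow $r$-subgroup of $G$. Then $r$ divides $|R(H)|$ whenever $P\le H<G$. Also, $P$ lies in at most one maximal subgroup $M$ for which $R(M)/O_r(M)$ is an $r'$-group.
\item[(F)] If $x$ lies in a unique maximal subgroup $M$, then $M$ is a $p$-group.
\end{enumerate}
\end{lem}

\begin{proof}
(A) We have $[K,x]\le K\cap R(K\la x\ra)=R(K)$.

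(B) If $|u|\ne p$, then $u^G\subseteq Y$. Apply Theorem \ref{quoted}(a).

(C) This follows from Theorem \ref{quoted}(b),(c).

(D) A Sylow $2$-subgroup containing $x$ is solvable.

(E) Proposition \ref{red} applies to all conjugates of $x$, which gives the first claim. For the second we argue as in Wielandt's zipper lemma. For any such $M$ we have $x^G\cap M\subseteq O_r(M)\le P$. Hence $M$ normalizes $\la x^G\cap P\ra$, and so $M=N_G(\la x^G\cap P\ra)$.

(F) Otherwise $Y$ contains some $y\ne1$. Then $S\le\la y^G\ra\le M$, which is absurd.
\end{proof}

\begin{lem}\label{podd}
The prime $p$ is odd.
\end{lem}

\begin{proof}
Suppose that $p=2$, so that $|x|$ is odd. By (B), $x$ is a $3$-element and $u$ is special. Then $Y$ contains all $3$-elements of $G$.

As in \cite{GL}, $u$ induces a transvection on a subgroup $K$ isomorphic modulo its centre to $\LL_3(3)$, $\UU_3(3)$ or $\PSp_4(3)$. For a root element take a subsystem subgroup $\SL_3(3)$, $\SU_3(3)$ or $\Sp_4(3)$. For a pseudoreflection take $\UU_4(2)\cong\PSp_4(3)$.

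Let $y\in K/Z(K)$ be regular unipotent. By \cite{At}, a maximal subgroup of $K/Z(K)$ containing both $y$ and a transvection is parabolic, so it contains the unique Borel subgroup containing $y$. A root element for the lowest root lies in no such subgroup. So $u$ and some $3$-element generate a nonsolvable group, a contradiction.
\end{proof}

\section{Alternating and sporadic groups}\label{s4}

\begin{lem}\label{alt}
$S$ is not $A_n$ with $n\ge7$.
\end{lem}

\begin{proof}
Suppose first that $x$ is intransitive. By (A), $x$ fixes pointwise every proper invariant subset of size at least $5$. Applied to the complement of a shortest cycle, this shows that $x$ has cycle type $(4,3)$ or $(4,4)$. In the first case $x$ lies in $S_4\times S_3$, of index $35$, against (C). In the second case $x$ lies in $\LL_2(7)$, against (A).

So $x$ is an $n$-cycle. If $n=km$ with $k,m>1$, then $x$ lies in $S_m\wr S_k$, and (A) forces $k,m\le4$. As this holds for every factorization, a composite $n$ is $8$ or $9$. Then $x$ lies in $\PGL_2(7)$ or $\LL_2(8)$, against (A).

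Thus $n$ is prime, and $n=p$ by (B). The group $N_S(\la x\ra)$ has order $p(p-1)/2$, so it contains some $1\ne y\in Y$. A solvable overgroup of $x$ normalizes $\la x\ra$, by Galois' theorem. Hence $y^G$ normalizes $\la x\ra$, a contradiction.
\end{proof}

\begin{table}[ht]\scriptsize
\[\begin{array}{lll|lll}\hline
S&H&\text{other }p&S&H&\text{other }p\\\hline
M_{11}&M_{10},\ \LL_2(11)&&Co_1&Co_2,\ 3.Suz,\ A_7\times\LL_2(7)&3,5\\
M_{12}&M_{11}&3&He&\Sp_4(4),\ 2^2.\LL_3(4).S_3&7\\
M_{22}&A_7,\ \LL_2(11)&&Ru&{}^2F_4(2),\ \UU_3(5),\ \LL_2(29)&\\
M_{23}&M_{22}&23&O'N&M_{11},\ \LL_3(7),\ \LL_2(31)&3\\
M_{24}&M_{23},\ M_{12}&&Ly&G_2(5),\ 2.A_{11}&3,37,67\\
J_1&\LL_2(11)&7,19&HN&A_{12},\ \UU_3(8)&3,5\\
J_2&\UU_3(3)&5&Th&{}^3D_4(2),\ \UU_3(8),\ 2^5.\LL_5(2)&3,5\\
J_3&\LL_2(16),\ \LL_2(19)&3&Fi_{22}&\Omega_7(3),\ \Omega_8^+(2),\ M_{12}&\\
J_4&M_{24},\ \UU_3(11),\ \LL_2(32)&29,43&Fi_{23}&\POm_8^+(3).S_3,\ \Sp_8(2),\ \LL_2(23)&\\
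HS&M_{22},\ \UU_3(5)&&Fi_{24}'&Fi_{23},\ He&3,29\\
McL&M_{22},\ \UU_4(3),\ \UU_3(5)&&\mathbb B&Fi_{23},\ HN,\ Th&47\\
Suz&G_2(4),\ \UU_5(2)&3&\mathbb M&2.\mathbb B,\ 3.Fi_{24},\ \LL_2(11)\times M_{12},&3,5,7,\\
Co_3&McL,\ M_{23}&3&&\LL_2(41),\ \LL_2(71)&13,59\\
Co_2&McL,\ M_{23}&&{}^2F_4(2)'&\LL_3(3),\ \LL_2(25)&\\\hline
\end{array}\]
\caption{For each odd prime $p$ dividing $|S|$ that is not listed, some $H$ has index and radical of order prime to $p$.}\label{tA}
\end{table}

\begin{table}[ht]\scriptsize
\[\begin{array}{lll|lll}\hline
S&r&M_1,\ M_2&S&r&M_1,\ M_2\\\hline
M_{22}&2&2^4.A_6,\ 2^4.S_5&Ru&2&2^{3+8}.\LL_3(2),\ 2^{1+4+6}.S_5\\
M_{24}&2&2^4.A_8,\ 2^6.3S_6&J_4&2&2^{11}.M_{24},\ 2^{1+12}.3M_{22}.2\\
HS&2&4^3.\LL_3(2),\ 4.2^4.S_5&\mathbb B&2&2^{1+22}.Co_2,\ 2^{9+16}.\Sp_8(2)\\
Suz&2&2^{1+6}.\UU_4(2),\ 2^{4+6}.3A_6&\mathbb M&2&2^{1+24}.Co_1,\ 2^{10+16}.\Omega_{10}^+(2)\\
Co_3&2&2.\Sp_6(2),\ 2^4.A_8&Suz&3&3.\UU_4(3).2,\ 3^5.M_{11}\\
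Co_2&2&2^{10}.M_{22}.2,\ 2^{1+8}.\Sp_6(2)&Co_3&3&3^5.(2\times M_{11}),\ 3^{1+4}.4S_6\\
Co_1&2&2^{11}.M_{24},\ 2^{1+8}.\Omega_8^+(2)&Co_1&3&3^6.2M_{12},\ 3^{1+4}.\Sp_4(3).2\\
He&2&2^{1+6}.\LL_3(2),\ 2^6.3S_6&Co_1&5&5^3.(4\times A_5).2,\ 5^{1+2}.\GL_2(5)\\
HN&2&2^{1+8}.A_5^2.2,\ 2^{3+2+6}.(3\times\LL_3(2))&He&7&\text{two conjugates of }7^2.\SL_2(7)\\
Th&2&2^5.\LL_5(2),\ 2^{1+8}.A_9&Ly&3&3.McL.2,\ 3^5.(2\times M_{11})\\
Fi_{22}&2&2^{10}.M_{22},\ (2\times2^{1+8}).\UU_4(2).2&Fi_{24}'&3&3^7.\Omega_7(3),\ 3^{1+10}.\UU_5(2).2\\
Fi_{23}&2&2.Fi_{22},\ 2^{11}.M_{23}&\mathbb M&3&3^{1+12}.2Suz.2,\ [3^{17}].(\LL_3(3)\times SD_{16})\\
Fi_{24}'&2&2^{11}.M_{24},\ 2^{1+12}.3\UU_4(3).2&\mathbb M&5&5^{1+6}.2J_2.4,\ 5^{3+3}.(2\times\LL_3(5))\\
O'N&2&4.\LL_3(4).2,\ 4^3.\LL_3(2)&\mathbb M&7&7^{1+4}.(3\times2S_7),\ 7^{2+1+2}.\GL_2(7)\\\hline
\end{array}\]
\caption{Two maximal subgroups containing a Sylow $r$-subgroup, with $R(M_i)/O_r(M_i)$ an $r'$-group. For $He$ and $r=7$, the Sylow normalizer does not lie in $M_1$ and supplies $M_2$.}\label{tB}
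\end{table}

\begin{lem}\label{spor}
$S$ is not a sporadic group or the Tits group.
\end{lem}

\begin{proof}
(1) \emph{$x$ is not a $2$-element.} Suppose that it is. By (D) and Lemma \ref{good}, $S$ is not $M_{12}$ or ${}^2F_4(2)'$, and $G$ is not $J_2$ or $J_3$. In $J_1$, $x$ is an involution and lies in $\LL_2(11)$, against (A).

If $G=S$, then (E) excludes all the other groups. For $M_{11}$, $M_{23}$, $McL$ and $Ly$ use $M_{10}$, $M_{22}$, $\UU_4(3)$ and $3.McL.2$. For the rest use Table \ref{tB}.

Let $G=S.2$, so that $x\notin S$. For $HS$ and $O'N$, the normalizers of the subgroups in Table \ref{tB} still contradict (E). For $M_{22}$, $Suz$, $He$, $HN$, $Fi_{22}$ and $Fi_{24}'$, let $H=N_G(M_1)$. For $McL$ let $H=\UU_4(3).2$, and for $J_2$ and $J_3$ let $H=2^{1+4}.S_5$. In each case $H$ has odd index and $R(H)\le S$. This contradicts Proposition \ref{red}.

\smallskip
(2) \emph{$C_S(x)$ has odd order.} Suppose that $x$ centralizes an involution $s\in S$. By (C), $s$ is not $2$-central. By Proposition \ref{red}, $R(C_S(s))$ is not a $2$-group. The lists of involution centralizers leave only class $2C$ of $Fi_{22}$ and class $2B$ of ${}^2F_4(2)'$. There $C_G(s)$ normalizes a subgroup $2^{5+8}.(S_3\times A_6)$ or a parabolic subgroup, respectively. These have odd index, against (C).

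\smallskip
(3) \emph{$x$ is a $p$-element.} Suppose that $|x|$ is even. By (2), $t\notin S$, and again $R(C_S(t))$ is not a $2$-group. This leaves $S=M_{22}$ with $C_S(t)=2^4.5.4$, and $S=He$ with $C_S(t)=3.S_7$. In the first case $|u|=5$ and the unique class of involutions of $S$ lies in $Y$, against (C). In the second case $x$ centralizes $3.A_7$ by (A), against (2). So $|x|$ is odd, and (B) applies.

\smallskip
(4) Now $G=S$. By (E) and Tables \ref{tA} and \ref{tB}, only the following pairs $(S,p)$ remain.
\begin{itemize}
\item $(M_{23},23)$, $(J_1,19)$, $(J_4,29)$, $(J_4,43)$, $(Ly,37)$, $(Ly,67)$, $(Fi_{24}',29)$, $(\mathbb B,47)$ and $(\mathbb M,59)$. The only maximal overgroup of $x$ is $N_S(\la x\ra)\ne\la x\ra$, against (F).
\item $(M_{12},3)$, $(J_2,5)$, $(O'N,3)$, $(Th,5)$ and $(\mathbb M,13)$. Every $p$-element has a centralizer of even order, against (2).
\item $(J_1,7)$ and $(J_3,3)$. The Sylow normalizers $7.6$ and $3^{2+1+2}.8$ meet every class of $2$-elements, against (C).
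\item $(HN,5)$. The normalizer of a subgroup of type $5B$ contains a Sylow $5$-subgroup and meets both classes of involutions, against (C).
\item $(HN,3)$. By (2), $|x|=9$. There is one such class and it meets $A_{12}$, against (A).
\item $(Th,3)$. By (2), $9$ divides $|x|$. The cubes of all elements of order $9$ lie in class $3B$, so $u$ lies in a subgroup $\LL_2(19)$. As $C_S(u)$ has even order, the unique class of involutions lies in $Y$. This contradicts Lemma \ref{L2}(iii).\qedhere
\end{itemize}
\end{proof}

\section{Groups of Lie type}\label{s5}

Now $S$ is of Lie type over $\FF_q$ in characteristic $\ell$, and $d=|\Inndiag(S):S|$. We regard $A_5$, $A_6$, $\LL_3(2)$ and ${}^2G_2(3)'$ as $\LL_2(4)$, $\LL_2(9)$, $\LL_2(7)$ and $\LL_2(8)$. We regard $G_2(2)'$ as $\UU_3(3)$ and $\UU_4(2)$ as $\PSp_4(3)$. The groups $\LL_4(2)\cong A_8$ and ${}^2F_4(2)'$ have been excluded. The groups in the next three lemmas have one class of involutions.

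\begin{lem}\label{l2}
$S\ne\LL_2(q)$.
\end{lem}

\begin{proof}
Suppose that $x$ is not a $2$-element. If $u$ is a field automorphism, then $C_S(u)$ meets every class of $2$-elements of $S$, against (C). If $u$ is semisimple, then $N_S(\la u\ra)$ contains an involution, against Lemma \ref{L2}(iii).

So $u$ is unipotent, $p=\ell$ by (B), and $x$ normalizes the Borel subgroup $B$ containing $u$. If $q\equiv1\pmod4$, then $B$ meets every class of $2$-elements, against (C). Otherwise $B$ contains some $y\in Y$ of odd prime order dividing $q-1$. Choose $g\in S$ with $y^g\notin B$. If $\la u,y^g\ra$ were solvable, it would be $A_4$ or $S_4$ with $\ell=3$. This is impossible, since then $|y|\ge5$.

Thus $x$ is a $2$-element. By (D), $t\in S$, and $q$ is even or $q\equiv\pm3\pmod8$. Suppose that $x\ne t$, and let $y\in\la x\ra$ have order $4$. If $q$ is odd, then $y\in\PGL_2(q)$, and $y\in Y$ contradicts Lemma \ref{L2}(i). If $q$ is even, then $G$ contains a field involution $t'$ with $y\in St'$, and $t'\in Y$ contradicts Lemma \ref{L2}(ii).

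So $x=t$ lies in dihedral subgroups of both orders $2(q\pm1)/d$. Since $q\ne5$, these involve two different odd primes. Hence $Y$ contains an element of odd prime order, against Lemma \ref{L2}(iii).
\end{proof}

\begin{lem}\label{sz}
$S\ne{}^2B_2(q),{}^2G_2(q)$.
\end{lem}

\begin{proof}
Suppose that $x$ is not a $2$-element. Then $x$ normalizes a proper subgroup of even order: a Borel subgroup if $u$ is unipotent, and $N_S(\la u\ra)$ otherwise. So $Y$ contains all involutions. In ${}^2G_2(q)$ there are no other nontrivial $2$-elements, against (C). In ${}^2B_2(q)$, (C) gives $|u|=3$, so $u$ is a field automorphism. But then $C_S(u)$ meets every class of $2$-elements, against (C).

Thus $x\in S$ is a $2$-element. In ${}^2G_2(q)$ it lies in a subgroup $\LL_2(q)$, against (A). In ${}^2B_2(q)$ it lies in subgroups of both types $(q\pm\sqrt{2q}+1).4$. So $Y$ contains an element of prime order at least $5$, against Theorem \ref{quoted}(b).
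\end{proof}

\begin{lem}\label{l3}
$S\ne\LL_3^\epsilon(q)$.
\end{lem}

\begin{proof}
Let $K$ be the natural subgroup $\SL_2^\epsilon(q)$.

(1) Suppose that $x$ is a $2$-element. By (D) and Lemma \ref{good}, $S=\UU_3(q)$ with $q\ge4$ even. Then $x$ normalizes a Borel subgroup. This contains cyclic subgroups of the coprime orders $q-1$ and $(q+1)/d$, the second consisting of pseudoreflections. So some $y\in Y$ of odd prime order induces a nontrivial inner automorphism on a conjugate of $K$. The same holds for $t$, which is a transvection or a graph involution. This contradicts Lemma \ref{L2}(iii).

(2) Suppose that $u\in\PGL_3^\epsilon(q)$ is irreducible. Then $x$ normalizes the Singer torus $T$ of $S$ centralized by $u$. The torus $T$ contains elements $w$ of prime order at least $7$. A solvable subgroup of $\PGL_3^\epsilon(q)$ containing such a $w$ normalizes $T$ \cite[Theorem 6.5.3]{GLS}. By (B), $|u|=p$. If $p=3$, then $w\in Y$, so $u^G$ normalizes $T$. If $p>3$, take $w=u$ and $y\in N_S(T)$ of order $3$. Then $y\in Y$, so $y^G$ normalizes $T$. Both conclusions are absurd.

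(3) In the remaining cases $x$ normalizes a proper subgroup of even order. This is $C_S(u)$ if $u$ is a field automorphism or a pseudoreflection, and a parabolic subgroup if $u$ is unipotent. If $u$ is regular semisimple, it is the normalizer of a torus of type $(q-\epsilon)^2$ or $q^2-1$. So $Y$ contains all involutions of $S$, and $|u|=3$ by (C).

If $q$ is even, then $u$ acts nontrivially on a conjugate of $K\cong\LL_2(q)$. Theorem \ref{quoted}(c), applied to $K$, gives a contradiction.

Let $q\ge5$ be odd. If $u$ is a field automorphism or a pseudoreflection, then $C_S(u)$ has odd index, against (C). If $u$ is regular, it lies in a subgroup $\Omega_3(q)\cong\LL_2(q)$. Otherwise $u$ is a transvection in a conjugate of $K$, on which some involution of $S$ acts nontrivially. Lemma \ref{L2}(iii) excludes both cases.

Let $S=\UU_3(3)$. A regular unipotent $u$ lies in $\LL_2(7)$ and is excluded in the same way. So $u$ is a transvection and $x$ normalizes a Borel subgroup, which contains some $y\in Y$ of order $8$. Choose a conjugate of $u$ whose centre is orthogonal to none of the three eigenvectors of $y$. With $y$ it generates an irreducible subgroup containing a transvection, which must be $S$. This is a contradiction.

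Finally let $S=\LL_3(3)$. If $x\in S$, then $x$ lies in a parabolic subgroup of index $13$. If $|x|$ is even and $t\in S$, then $C_S(t)$ has index $117$. Both contradict (C). So $t$ is outer, $C_S(t)\cong S_4$ and $|x|=6$. Here $u$ is not special, so $p=3$. All such subgroups $\la x\ra$ are conjugate, so $x$ lies in a subgroup $13.6$, and $Y$ contains an element $y$ of order $13$. But $13.6$ is the only maximal overgroup of $y$ other than $S$. It therefore contains $x^G$, a contradiction.
\end{proof}

From now on $S$ has twisted rank at least $2$ and is not $\LL_3(q)$. Call $x$ \emph{isotropic} if it normalizes a proper parabolic subgroup of $S$. By the Borel--Tits theorem \cite[Theorem 3.1.3]{GLS}, this holds whenever $x$ normalizes a nontrivial $\ell$-subgroup of $S$. Together with (A), this gives:

\begin{itemize}
\item[(G)] If $x$ is not isotropic and normalizes $K<S$, then $O_\ell(K)=1$ and $K$ has no component of order divisible by $\ell$.
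\end{itemize}

\begin{lem}\label{iso}
If $x$ is isotropic, then one of the following holds.
\begin{enumerate}
\item[(a)] $x$ is a $2$-element and $S$ is $\Sp_4(2^f)$, $\UU_5(2)$ or ${}^3D_4(2)$.
\item[(b)] $|x|$ is even and $S$ is $G_2(3^f)$, ${}^3D_4(3)$, $\PSp_6(3)$ or a group in Lemma \ref{good}(ii).
\item[(c)] $S$ is $\LL_5(3)$ or $\LL_6(3)$, $x$ induces the diagram symmetry, and $|x^2|$ is even.
\item[(d)] $|x|$ is odd, $x$ normalizes a Borel subgroup, and $S$ is $\PSp_4(3)$, $\UU_4(3)$, $G_2(3)$, ${}^3D_4(3)$ or $\POm_8^+(3)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the Dynkin diagram of the building of $S$. Choose a minimal $x$-invariant parabolic subgroup $P_J$, of type $J\subsetneq I$. If $\ell=2$, then $x$ is a $2$-element by (C), and we take $J=\emptyset$.

Call a connected subdiagram \emph{small} if its Levi subgroup is solvable. It is then a single node of type $A_1(2)$, $A_1(3)$ or ${}^2A_2(2)$. Applying (A) to $P_K$ gives the following.
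\begin{itemize}
\item[$(\dagger)$] Let $K$ be $x$-invariant with $J\subseteq K\subsetneq I$, and let $C$ be a connected component of $K$ that is not small. Then $x$ fixes every node of $C$ and acts trivially on the residue of type $C$.
\end{itemize}

Suppose that $J\ne\emptyset$. By $(\dagger)$ and minimality, every component of $J$ is small, so $q=3$. Again by minimality, the stabilizer in $\la x\ra$ of a node $j\in J$ fixes none of the four points of its residue. So this stabilizer has even order.

Let $O$ be the $\la x\ra$-orbit of a neighbour of $j$. If $J\cup O\ne I$, then $(\dagger)$ with $K=J\cup O$ contradicts minimality. So removing the single orbit $O$ from $I$ leaves isolated nodes of type $A_1(3)$. If $x$ acts trivially on $I$, the possible types are
\[B_2,\ G_2,\ {}^2A_3,\ {}^3D_4,\ A_3,\ B_3,\ C_3,\ D_4.\]
Otherwise they are $A_3$, $D_4$, $A_4$ and $A_5$, and in the last two $J$ contains the end nodes. So (b) or (c) holds.

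Now let $J=\emptyset$, and suppose first that $x$ acts trivially on $I$. If $|I|\ge3$, or if neither node is small, then each node lies in a proper connected subdiagram that is not small. By $(\dagger)$, $x$ fixes every chamber adjacent to a fixed chamber. It then fixes all chambers, so $x=1$, which is false. Hence $|I|=2$ and some node is small. So $S$ is $\UU_5(2)$, ${}^3D_4(2)$, $\PSp_4(3)$, $\UU_4(3)$, $G_2(3)$ or ${}^3D_4(3)$.

Finally suppose that $x$ acts nontrivially on $I$. By $(\dagger)$, $x$ moves no node of a proper connected invariant subdiagram, and $I$ is a single orbit if $q\ge4$. This leaves $\Sp_4(2^f)$, $G_2(3^f)$, $\LL_4(3)$, and $\POm_8^+(q)$ with $q\le3$ and $x$ inducing triality. In the last case $x$ is not a $2$-element, so $q=3$.
\end{proof}

\begin{lem}\label{odd}
The element $x$ has odd order.
\end{lem}

\begin{proof}
Suppose that $|x|$ is even. If $x$ is not isotropic, apply (G) to $C_S(t)$. By \cite[Table 4.5.1 and Propositions 4.9.1, 4.9.2]{GLS}, $S$ is then $G_2(3)$ or a group in Lemma \ref{good}(ii). So in all cases one of (a)--(c) of Lemma \ref{iso} holds. Case (a) contradicts (D) and Lemma \ref{good}.

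\smallskip
(1) Let $S=G_2(3^f)$ or ${}^3D_4(3)$. Either $t\in S$ or $C_S(t)$ has a component. In both cases $x$ centralizes an involution of $S$. Its centralizer has odd index, so $x$ is a $2$-element by (C). But $t$ is good, against (D).

\smallskip
(2) In case (c) we have $t\in\la x^2\ra\le S$. Then $C_S(t)$ has a component of type $\SL_3(3)$, $\SL_4(3)$ or $\SL_3(9)$, which $x$ centralizes. However, $x$ sends the natural module to its dual, and the restriction of that module to the component is not self-dual.

\smallskip
(3) Let $S=\PSp_6(3)$, and let $\hat t$ be a similarity inducing $t$. Suppose that $\hat t$ has nondegenerate eigenspaces, of dimensions $2$ and $4$. Then $x$ is scalar on the second, by (A). Otherwise $C_S(t)$ has a component $\SL_3^\pm(3)$. Since $x$ centralizes it, $x$ is induced by a polynomial in $\hat t$. In either case $x$ stabilizes a nondegenerate $4$-space on which it is not scalar, against (A).

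\smallskip
(4) Let $S=\POm(V)$ be as in Lemma \ref{good}(ii), with $n=\dim V$. By (D), the odd part $w$ of $x$ is nontrivial. If $x$ induces an outer automorphism of order $3$, then $t\in S$ lies in the unique triality-invariant class of involutions. This class is $2$-central, against (C). So we may assume that $x$ is induced by a similarity of $V$.

Recall the three types in the proof of Lemma \ref{good}(ii). In types II and III, the components of $C_S(t)$ generate a group of type $\Omega_{n/2}(9)$ or $\SL_{n/2}^\pm(3)$. Its centralizer in the similarity group is a $2$-group, against (A). So $t$ has type I, with nondegenerate eigenspaces $V_1$ and $V_2$.

If some $V_i$ is a $4$-space of plus type, then $C_S(t)$ has odd index, against (C).

If some $\Omega(V_i)$ is nonsolvable, then $x$ is scalar on $V_i$. So $w$ acts nontrivially on the other eigenspace, which must have dimension at least $3$. Hence $n\ge7$. Now $x$ fixes a nonsingular point of $V_i$ and is not scalar on its orthogonal complement, against (A).

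Suppose that $\dim V_1=2$ and $\dim V_2=3$. The group $\mathrm O(V_2)$ stabilizes an orthogonal frame whose vectors have equal norms. If $V_1$ has minus type, then $\mathrm O(V_1)$ stabilizes a frame with the same norms, so $x$ normalizes a subgroup $2^4.A_5$ of index $27$. If $V_1$ has plus type, then $x$ fixes both nonsingular points of $V_1$. One of these has a stabilizer of index $45$. Both cases contradict (C).

It remains to treat $\dim V_1=\dim V_2=3$. Both lifts of $t$ have determinant $-1$, so $t$ is not a square in $\la x\ra$, and $x=tw$. If $w$ is trivial on some $V_i$, then $x$ fixes a nonsingular point and acts nontrivially on $\Omega_5(3)$, against (A). Otherwise view $S$ as $\LL_4^\epsilon(3)$. Then $t$ is a graph involution with centralizer of type $\mathrm O_4^+(3)$. The element $w$ is nontrivial in both factors of $\Omega_4^+(3)=\SL_2(3)\circ\SL_2(3)$, so it has Jordan blocks of sizes $3$ and $1$. It therefore fixes a nonsingular vector. So $x$ normalizes a subgroup $\SL_3^\epsilon(3)$ and acts nontrivially on it, against (A).
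\end{proof}

\begin{lem}\label{aniso}
The element $x$ is not isotropic.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{iso}(d) holds. If $S$ has rank $2$, then $x$ normalizes both maximal parabolic subgroups above a Borel subgroup. If $S=\POm_8^+(3)$, then $x$ normalizes the stabilizer of a totally singular $2$-space. By (C), it suffices to show that each $2$-element $y\in S$ is conjugate into one of these subgroups. For the classical groups we lift $y$ to the natural module.

In $\Sp_4(3)$ and $\SU_4(3)$, if $y$ stabilizes no nonzero totally isotropic subspace, then the natural module is a sum of pairwise nonisomorphic nondegenerate irreducible submodules. As $-1$ is not a power of $3$ modulo $8$, the only such symplectic module has dimension $2$. In the unitary case the summands have dimension $1$, so the eigenvalues are $\pm1,\pm i$ and $\det y=-1$. Both are impossible.

The subgroup $G_2(3)$ has odd index in ${}^3D_4(3)$, so by the Borel--Tits theorem it suffices to consider $G_2(3)$. There, elements of order at most $4$ centralize unipotent elements, and elements of order $8$ lie in Levi subgroups $\GL_2(3)$.

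Let $y\in\Omega_8^+(3)$. An irreducible submodule on which $y$ has order at least $8$ is totally singular of dimension $2$ or $4$. In dimension $4$, $y$ would have determinant $-1$ on it and hence nontrivial spinor norm. So we may assume that $y^4=1$. If $\ker(y^2+1)$ has dimension at least $4$, then this Hermitian $\FF_9$-space has an isotropic vector, which spans the required $2$-space. Otherwise the Witt indices of the eigenspaces for $1$ and $-1$ add up to at least $2$, and we are again done.
\end{proof}

\begin{lem}\label{three}
The element $x$ is a $p$-element and $p\ge5$.
\end{lem}

\begin{proof}
By (B) and Lemma \ref{odd}, it suffices to exclude $|u|=3$. Apply (G) to $C_S(u)$. It shows that $u$ is not unipotent and is not a field or graph-field automorphism. If $u$ is a graph automorphism, it gives $q=2$. If $u$ is semisimple, then $u$ is not regular, because the root system contains $A_3$, $B_2$ or $G_2$. So $O^{\ell'}(C_S(u))$ is nontrivial, and (G) forces it to be solvable. Hence again $q=2$.

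A pseudoreflection of $\mathrm{PGU}_n(2)$, $n\ge5$, centralizes $\SU_{n-1}(2)$. So $u$ is not special, and (B) shows that $p=3$ and $x$ is a $3$-element. Since $x$ is not isotropic, $C_S(x)$ has odd order.

By \cite{At}, every $3$-element of ${}^3D_4(2).3$ centralizes an involution of $S$, and so does every $3$-element of $\Omega_8^+(2).3$ outside $S$. So $S\ne{}^3D_4(2)$, and $x\in\Inndiag(S)$ is regular semisimple. In particular $|x|\ge9$. We consider the remaining families.
\begin{itemize}
\item In $\LL_n(2)$, $n\ge5$, the group $C_S(u)$ has a component $\SL_k(4)$ with $k\ge2$ or $\SL_k(2)$ with $k\ge3$, against (G).
\item In $\Sp_{2n}(2)$ with $n\ge3$, in $F_4(2)$ and in $E_6(2)$, a Sylow $3$-subgroup lies in $\mathrm O_{2n}^\pm(2)$, $\LL_4(3)$ and $F_4(2)$ respectively, against (E).
\item Let $S$ be $\UU_n(2)$ with $n\ge5$, ${}^2E_6(2)$, $E_7(2)$ or $E_8(2)$. A Sylow $3$-subgroup of $\Inndiag(S)$ normalizes a maximal torus $T$ of exponent $3$, with quotient the Weyl group of type $A_{n-1}$, $E_6$, $E_7$ or $E_8$. The radical of this Weyl group is a $2$-group. So $x\in T$ by (A), against $|x|\ge9$.
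\item In $\Omega_{2n}^\pm(2)$, $n\ge4$, let $W$ be an irreducible submodule of the natural module on which $x$ has order at least $9$. It is nondegenerate, since $x$ is not isotropic, and $\dim W\ge6$. By (A), $W$ is the whole module. Then $C_S(u)$ has a component $\SU_n(2)$, against (G).\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{reg}
The element $u$ lies in $S$ and is regular semisimple. Moreover, $Y$ contains a nontrivial semisimple element of $S$.
\end{lem}

\begin{proof}
Let $v\in C_G(x)$ have order $p$. By (G), $v$ is neither unipotent nor a field automorphism, so it is a semisimple element of $\Inndiag(S)$. Also by (G), $L=O^{\ell'}(C_S(v))$ is solvable.

Suppose that $L\ne1$. Then $q\le3$, so $p\nmid d$ and $x\in S$. By \cite[Theorem 4.2.2]{GLS}, $x$ normalizes each factor of $L$. These factors have type $A_1(2)$, $A_1(3)$ or ${}^2A_2(2)$, and have no automorphism of order $p$. So $x$ centralizes $L$ and is isotropic, a contradiction. Thus $v$ is regular. In particular, $u$ is regular.

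Suppose that $p\mid d$, so that $S=\LL_n^\epsilon(q)$ and $p\mid(n,q-\epsilon)$. The monomial subgroup of type $(q-\epsilon)\wr S_n$ has index prime to $p$. By the Frattini argument, $x$ normalizes a conjugate of it. This subgroup contains semisimple elements of order $2$ or $3$, and they lie in $Y$. By (A), $u$ is diagonal. Being regular of order $p$, it has $n=p$ eigenvalues $\lambda\zeta^i$, where $\zeta$ has order $p$. Its determinant is $\lambda^p$, so $u\in S$.

Now suppose that $p\nmid d$. Then $u\in S$, and $C_S(v)$ is an abelian torus for every $v$ as above. Let $P$ be a Sylow $p$-subgroup of $G$ containing $x$. Taking $v\in Z(P)\cap S$, we see that the Sylow $p$-subgroups of $S$ are abelian.

Assume that $Y$ contains no nontrivial semisimple element of $S$, and let $M$ be a maximal overgroup of $x$. Then $M\cap S$ is a $\{p,\ell\}$-group, hence solvable, and $O_\ell(M\cap S)=1$ by (G). So $Q=O_p(M\cap S)$ contains its centralizer in $M\cap S$, and is therefore a Sylow $p$-subgroup of $M\cap S$. As $M=N_G(Q)$, it is a Sylow $p$-subgroup of $S$. Since $u\in Q$, we get $Q=O_p(C_S(u))$. Thus $M$ is unique, and (F) gives $N_S(Q)=Q$. This contradicts Burnside's normal complement theorem.
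\end{proof}

\begin{lem}\label{z}
$S$ contains a regular semisimple element $z$ of prime power order coprime to $p$.
\end{lem}

\begin{proof}
By Zsigmondy's theorem \cite{Zs}, for $e\ge3$ there is a prime $s$ modulo which $q$ has order $e$, unless $(q,e)=(2,6)$. In that case we use an element of order $9$ in place of one of order $s$. The following choices give regular semisimple elements of order $s$.
\begin{itemize}
\item For $\LL_n^\epsilon(q)$, choose $s$ so that $\epsilon q$ has order $n$ or $n-1$ modulo $s$.
\item For $\POm_{2n}^\epsilon(q)$, take $e=2n-2$. As a second value take $n-1$ if $n$ is even, $n$ if $n$ is odd and $\epsilon=+$, and $2n$ if $n$ is odd and $\epsilon=-$.
\item For $\PSp_{2n}(q)$ and $\Omega_{2n+1}(q)$, take $e=2n$.
\item For $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$ and $E_8$, take $e$ in $\{3,6\}$, $\{3,12\}$, $\{8,12\}$, $\{9,12\}$, $\{12,18\}$, $\{14,18\}$ and $\{24,30\}$ respectively.
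\item For ${}^2F_4(q)$, take primes dividing the two coprime torus orders $q^2\pm\sqrt{2q^3}+q\pm\sqrt{2q}+1$.
\end{itemize}
In the classical groups, regularity is read off from the eigenvalues. In ${}^3D_4(q)$ with $e=3$, we take the element in $G_2(q)$. It stays regular because the roots of $D_4$ restrict to roots of $G_2$. In the other exceptional cases the Sylow $s$-subgroups are cyclic and $e$ is a regular number in the sense of Springer \cite{Spr} (for ${}^2F_4$, the tori are the two Coxeter tori). So the centralizer is a maximal torus.

Where two primes are listed, one of them differs from $p$. It remains to treat $\PSp_{2n}(q)$ and $\Omega_{2n+1}(q)$ when $q$ has order $2n$ modulo $p$. In the orthogonal case, $x$ stabilizes the $2n$-space $[V,u]$ and acts nontrivially on $\Omega_{2n}^-(q)$. In the symplectic case, $x$ normalizes the field $\FF_q[u]\cong\FF_{q^{2n}}$. It therefore normalizes the centralizer $\SL_2(q^n)$ of the subfield $\FF_{q^n}$, and this centralizer contains $u$. Both cases contradict (A).
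\end{proof}

\section{Proofs of the main results}\label{s6}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $(G,x)$ be a minimal counterexample. By Sections \ref{s3}--\ref{s5}, the socle $S$ is of Lie type, $p\ge5$, and $u\in S$ is regular semisimple of order $p$. Let $y\in Y\cap S$ be nontrivial and semisimple, and let $z$ be as in Lemma \ref{z}.

By Theorem \ref{gow}, $y\in(u^{-1})^Sz^S$. So $uy'\in z^S$ for some conjugate $y'$ of $y$. As $\la x,y'\ra$ is solvable, we conclude that $z\in Y$.

Now let $c\in S$ be any nontrivial semisimple element. By Theorem \ref{gow} again, $uz'\in c^S$ for some conjugate $z'$ of $z$, and $\la x,z'\ra$ is solvable. If $\ell$ is odd, it follows that $Y$ contains every $2$-element of $S$, against (C).

If $\ell=2$, then $S$ is not listed in \eqref{K3}. So we may choose $c$ of prime order coprime to $2p|z|$. Then $u$, $z'$ and $uz'$ have pairwise coprime orders, so $\la u,z'\ra$ is a nontrivial perfect group. This contradicts the solvability of $\la x,z'\ra$.
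\end{proof}

Corollary \ref{c1} is a special case of Theorem \ref{main}. Corollary \ref{c2} follows on taking any odd prime $p$.

\begin{proof}[\textbf{Proof of Corollary \ref{c3}}]
If $p\nmid|G:R(G)|$, then all $p$-elements lie in $R(G)$ and satisfy $(*_p)$. For odd $p$, the converse is Corollary \ref{c1}.

Let $p=2$, and let $G$ be a nonsolvable group of least order whose $2$-elements all satisfy $(*_2)$. This hypothesis passes to subgroups and to quotients by solvable normal subgroups, so $G$ is a minimal simple group. By \cite{Th}, $G$ is $\LL_2(q)$, ${}^2B_2(q)$ or $\LL_3(3)$.

In the first two cases there is one class of involutions, and an involution inverts some element of odd prime order. This contradicts Lemma \ref{L2}(iii) or Theorem \ref{quoted}(b). In $\LL_3(3)$, an element $x$ of order $8$ lies only in the stabilizers of one point and one line. These are solvable and contain transvections, but some transvection lies in neither. So $x$ fails $(*_2)$, a contradiction.
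\end{proof}

Theorem \ref{main} is false in the one case that it excludes, and we have not determined all the exceptions there. Besides Remark \ref{sharp}(i), an element of order $16$ in $\LL_2(31)$ satisfies $(*_2)$, since its only maximal overgroup is a Sylow $2$-subgroup.

\begin{problem}
Classify the pairs $(G,x)$ that satisfy $(*_2)$, where $G$ is almost simple and $x$ has even order.
\end{problem}

\begin{thebibliography}{99}
\bibitem{At} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.
\bibitem{DLPP} H. Dietrich, M. Lee, A. Pisani and T. Popiel, Explicit construction of the maximal subgroups of the Monster, arXiv:2411.12230.
\bibitem{GGKP} N. Gordeev, F. Grunewald, B. Kunyavskii and E. Plotkin, From Thompson to Baer--Suzuki: a sharp characterization of the solvable radical, \emph{J. Algebra} 323 (2010), 2888--2904.
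\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{Gow} R. Gow, Commutators in finite simple groups of Lie type, \emph{Bull. London Math. Soc.} 32 (2000), 311--315.
\bibitem{G1} S. Guest, A solvable version of the Baer--Suzuki theorem, \emph{Trans. Amer. Math. Soc.} 362 (2010), 5909--5946.
\bibitem{G2} S. Guest, Further solvable analogues of the Baer--Suzuki theorem and generation of nonsolvable groups, arXiv:1012.2480.
\bibitem{GL} S. Guest and D. Levy, Criteria for solvable radical membership via $p$-elements, \emph{J. Algebra} 415 (2014); arXiv:1302.5697.
\bibitem{GKPS} R. Guralnick, B. Kunyavskii, E. Plotkin and A. Shalev, Thompson-like characterizations of the solvable radical, \emph{J. Algebra} 300 (2006), 363--375.
\bibitem{GS} R. Guralnick and J. Saxl, Generation of finite almost simple groups by conjugates, \emph{J. Algebra} 268 (2003), 519--571.
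\bibitem{He} M. Herzog, On finite simple groups of order divisible by three primes only, \emph{J. Algebra} 10 (1968), 383--388.
\bibitem{Spr} T.A. Springer, Regular elements of finite reflection groups, \emph{Invent. Math.} 25 (1974), 159--198.
\bibitem{Th} J.G. Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, \emph{Bull. Amer. Math. Soc.} 74 (1968), 383--437.
\bibitem{TV} H.P. Tong-Viet, Variations on the Thompson theorem, arXiv:2402.17883.
\bibitem{Wi} R.A. Wilson, Maximal subgroups of sporadic groups, arXiv:1701.02095.
\bibitem{Zs} K. Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} 3 (1892), 265--284.
\end{thebibliography}
\end{document}
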